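# A one-lemma proof of the central limit theorem for an unbounded largest sample eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merlevède, Najim and Tian proved that the largest eigenvalue of a sample covariance matrix has Gaussian fluctuations, around an explicit centring, when the population spectrum is tight and its top eigenvalue diverges and is separated from the rest. We give a short proof that uses no result of random matrix theory. The tools are the Sherman–Morrison formula, orthogonality of martingale differences, and the classical central limit theorem. The underlying expansion needs neither a block-diagonal structure, nor a uniform spectral gap, nor any relation between dimension and sample size.

## 1. Results

For each $n$, let $z_1,\dots,z_n$ be i.i.d. copies of a random vector $z\in\mathbb C^N$. Let $\Gamma$ be a deterministic positive semidefinite matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, and let $u$ be a unit eigenvector for $\lambda_1$. All these objects depend on $n$. Put
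$$
W=\frac1n\sum_{j=1}^n z_jz_j^*,\qquad S=\Gamma^{1/2}W\Gamma^{1/2}.
$$
When $\lambda_1>\lambda_2$, put also
$$
t_k=\frac{\lambda_k}{\lambda_1-\lambda_k}\quad(k\ge2),\qquad 
\beta=\frac1n\sum_{k\ge2}t_k,\qquad 
F_n=\sqrt n\left(\frac{\lambda_{\max}(S)}{\lambda_1}-1-\beta\right).
$$
We write $\|\cdot\|$ for the Euclidean norm of a vector and the **Frobenius** norm of a matrix. The notation $X>0$ means that $X$ is positive definite. Constants $C$ do not depend on $n$.

The main theorem of [MNT] is the following.

**Theorem A** ([MNT, Theorem 2.2]). *Assume that:*

1. *$N/n\to r\in(0,\infty)$, and the coordinates of $z$ are i.i.d. copies of a fixed real or complex variable $Z$ with $\mathbb EZ=0$, $\mathbb E|Z|^2=1$ and $\kappa=\mathbb E|Z|^4<\infty$;*
2. *the measures $\mu_N=N^{-1}\sum_k\delta_{\lambda_k}$ are tight, and $\lambda_1\to\infty$;*
3. *$\limsup\lambda_2/\lambda_1<1$;*
4. *either $\Gamma$ is block diagonal with first block the scalar $\lambda_1$, or $Z$ is standard complex Gaussian, or $Z$ is standard real Gaussian and $\Gamma$ is real.*

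*Then $F_n$ converges in distribution to $\mathcal N(0,\kappa-1)$.*

### Previous work

The proof in [MNT] starts from a Schur complement and relies on five results of random matrix theory:

- the limiting spectral distribution [S];
- the description of its support [SC];
- the absence of eigenvalues outside the support [BS1];
- exact separation of eigenvalues [BS2];
- tightness of the resolvent process, from the central limit theorem for linear spectral statistics [BS3].

Tian [T] treats several top eigenvalues in a separable model. For diagonal $\Gamma$ he assumes six moments. For general $\Gamma$ and non-Gaussian entries he assumes either $\operatorname{tr}(\Gamma/\lambda_1)=o(\sqrt n)$, or eight moments and $\|\Gamma/\lambda_1\|^2=o(\sqrt n)$.

Related limit theorems cover $o(n^{1/6})$ divergent spikes [CHP], many more spikes with subgaussian entries [D], and finitely many bounded spikes with general eigenvectors [ZZPZ]. Jirak and Wahl [JW] use perturbation theory when $\sum t_k=o(\sqrt n)$, which is the case of negligible $\beta$. The recent preprint [SR] gives a Schur complement reduction for a separated leading spectrum and effective rank $o(n)$, without independence between the blocks, under eighth-moment conditions. I know of no earlier elementary proof of Theorem A in its full generality.

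### What is new

We give a self-contained proof of the following stronger statement.

**Theorem B.** *Let $N=N(n)$ be arbitrary. Suppose that, for a constant $K$,*
$$
\mathbb E\,zz^*=I,\qquad \operatorname{Var}(z^*Bz)\le K\|B\|^2\quad\text{for all Hermitian }B. \tag{1}
$$
*Suppose also that $\lambda_1>\lambda_2$ and $\sum_{k\ge2}t_k^2=o(n)$. Then $F_n-Y_n\to0$ in probability, where*
$$
Y_n=\frac1{\sqrt n}\sum_{j=1}^n\big(|u^*z_j|^2-1\big).
$$

The proof consists of one lemma (Section 2) and one substitution into it (Section 3). There is no preliminary localisation of the spectrum, no truncation, no fixed-point equation and no complex analysis. Section 4 contains by-products and is not needed for Theorems A and B.

The lemma adds the samples one at a time while moving a barrier. This device is due to Batson, Spielman and Srivastava [BSS] and, for random samples, to Srivastava and Vershynin [SV]. Interpolations along which a resolvent is nearly a martingale appear in [vSW] and [CM]. The additional observation here is that the estimate closes by itself in a single Euclidean norm. It is also precise enough to give the fluctuation of the eigenvalue.

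### Theorem B implies Theorem A

If the coordinates $Z_i$ of $z$ are as in assumption 1, then
$$
z^*Bz-\operatorname{tr}B=\sum_iB_{ii}(|Z_i|^2-1)+\sum_{i<j}2\operatorname{Re}(B_{ij}\bar Z_iZ_j).
$$
The summands are centred and uncorrelated, so (1) holds with $K=\kappa+1$.

For every $L>0$ we have $\operatorname{tr}\Gamma/(N\lambda_1)\le L/\lambda_1+\mu_N((L,\infty))$. Assumptions 1 and 2 therefore give
$$
\operatorname{tr}\Gamma/\lambda_1=o(n). \tag{2}
$$
By assumption 3, $t_k^2\le C\lambda_k/\lambda_1$ for large $n$, so $\sum t_k^2=o(n)$.

In each case of assumption 4 we can choose $u$ so that $u^*z$ has the law of $Z$. The classical central limit theorem gives $Y_n\Rightarrow\mathcal N(0,\kappa-1)$, and Theorem B gives the same limit for $F_n$. This includes the degenerate case $\kappa=1$. ∎

## 2. The lemma

We use the Sherman–Morrison formula in the following form. If $H>0$, $v$ is a vector and $m>0$, then
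$$
H^{-1}-\frac{vv^*}m>0\iff v^*Hv<m,
\quad\text{and in that case}\quad
\Big(H^{-1}-\frac{vv^*}m\Big)^{-1}=H+\frac{Hvv^*H}{m-v^*Hv}. \tag{3}
$$

**Lemma.** *Assume (1). Let $R>0$ be deterministic with $\|R\|\le a$, where $a=o(\sqrt n)$. Put*
$$
c=1+\frac{\operatorname{tr}R}n,\qquad M=R^{-1}+I-\frac Wc .
$$
*Then $M>0$ with probability tending to one. On that event, for any deterministic unit vector $u$,*
$$
u^*M^{-1}u=u^*Ru+u^*R(W-I)Ru+o_P\big(a^2/\sqrt n\big).
$$

**Proof.** Interpolate between $M_0=R^{-1}$ and $M_n=M$ by
$$
M_k=M_{k-1}+\frac In-\frac{z_kz_k^*}{n+\operatorname{tr}R},
$$
and write $G_k=M_k^{-1}$ whenever $M_k>0$.

*Step 1: one update.* Suppose $M_{k-1}>0$, and put
$$
H_k=(M_{k-1}+I/n)^{-1},\qquad e_k=z_k^*H_kz_k-\operatorname{tr}R .
$$
The matrices $H_k$ and $G_{k-1}$ commute, $0<H_k\le G_{k-1}$, and
$$
G_{k-1}-H_k=\frac{G_{k-1}H_k}n=\frac{H_k^2}n+\frac{G_{k-1}H_k^2}{n^2}. \tag{4}
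$$
If $e_k<n$, then (3) gives $M_k>0$ and $G_k=H_k+H_kz_kz_k^*H_k/(n-e_k)$. Combining this with (4), we get $G_k-G_{k-1}=D_k+E_k$, where
$$
D_k=\frac{H_k(z_kz_k^*-I)H_k}n,\qquad 
E_k=\frac{e_k\,H_kz_kz_k^*H_k}{n(n-e_k)}-\frac{G_{k-1}H_k^2}{n^2}.
$$

*Step 2: $G_k$ stays near $R$.* On Hermitian matrices use the Euclidean norm
$$
\|X\|_\diamond=\big(\|X\|^2+(\operatorname{tr}X)^2\big)^{1/2}.
$$
It satisfies $\|X\|_\diamond\le2\operatorname{tr}X$ when $X\ge0$. Define $\delta>0$ by $a=\delta^2\sqrt n$. Then $\delta\to0$, and we may assume $\delta\le1/8$.

Call the $k$th update *good* if
$$
|e_k|\le n/2\qquad\text{and}\qquad\|G_k-R\|_\diamond\le\delta a .
$$
Stop after the first update that is not good. Let $A_k$ be the event that updates $1,\dots,k-1$ are good. It depends only on $z_1,\dots,z_{k-1}$, and it implies $M_{k-1}>0$. Set $e_k=0$ and $D_k=0$ outside $A_k$. Set $E_k=0$ outside $A_k\cap\{|e_k|\le n/2\}$.

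On $A_k$, the first equality in (4) gives
$$
\|H_k\|\le\|G_{k-1}\|\le2a,\qquad \|H_k-R\|_\diamond\le\delta a+\frac{8a^2}n\le2\delta a. \tag{5}
$$
Let $\mathbb E'$ denote integration over $z_k$ alone. By (1) and (5), on $A_k$,
$$
\mathbb E'e_k^2\le K\|H_k\|^2+\big(\operatorname{tr}(H_k-R)\big)^2\le Ca^2,
\qquad
\mathbb E'\|H_kz_k\|^4\le K\|H_k^2\|^2+\|H_k\|^4\le Ca^4 .
$$
Also, on $A_k$,
$$
\|D_k\|_\diamond\le\frac{2\|H_kz_k\|^2+8a^2}n,\qquad 
\|E_k\|_\diamond\le\frac{4|e_k|\,\|H_kz_k\|^2+16a^3}{n^2}.
$$
Hence $\mathbb E\|D_k\|_\diamond^2\le Ca^4/n^2$ and, by Cauchy–Schwarz, $\mathbb E\|E_k\|_\diamond\le Ca^3/n^2$. The $D_k$ are martingale differences in a Euclidean space, so they are orthogonal. Thus
$$
\mathbb E\Big\|\sum_{k=1}^nD_k\Big\|_\diamond\le\frac{Ca^2}{\sqrt n}=C\delta^2a,\qquad 
\mathbb E\sum_{k=1}^n\|E_k\|_\diamond\le\frac{Ca^3}n=C\delta^4a. \tag{6}
$$
Suppose that update $k$ is the first one that is not good. Then either $|e_k|>n/2$, or $\sum_{j=1}^n(D_j+E_j)=G_k-R$ has $\diamond$-norm greater than $\delta a$. Markov's inequality and (6) give
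$$
\mathbb P(A_{n+1}^c)\le n\cdot\frac{Ca^2}{n^2}+C\delta\longrightarrow0 .
$$
On $A_{n+1}$ we have $M>0$, which proves the first claim.

*Step 3: replace $H_k$ by $R$.* Let $B_k=H_kuu^*H_k-Ruu^*R$ on $A_k$, and $B_k=0$ elsewhere. By (5), $\|B_k\|\le6\delta a^2$. On $A_{n+1}$ we have $M^{-1}-R=\sum_k(D_k+E_k)$, and so
$$
u^*\big(M^{-1}-R-R(W-I)R\big)u=\frac1n\sum_{k=1}^n\big(z_k^*B_kz_k-\operatorname{tr}B_k\big)+\sum_{k=1}^nu^*E_ku .
$$
The first term on the right is a sum of martingale differences. By (1), its $L^2$ norm is at most $C\delta a^2/\sqrt n$. By (6), the second term has $L^1$ norm at most $C\delta^2a^2/\sqrt n$. ∎

## 3. Proof of Theorem B

Rescale so that $\lambda_1=1$. Projecting the $z_j$ onto the range of $\Gamma$ preserves (1) on that subspace and does not change $F_n$ or $Y_n$. So we may assume $\Gamma>0$.

Fix $x\in\mathbb R$, and put
$$
h=\frac x{\sqrt n},\qquad s=1+h,\qquad b=1+\Big(\sum_{k\ge2}t_k^2\Big)^{1/2}=o(\sqrt n).
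$$
We apply the lemma to
$$
R=\Big(s\Gamma^{-1}-I+\frac{uu^*}b\Big)^{-1}.
$$
This matrix is diagonal in an eigenbasis of $\Gamma$. Since $1/\lambda_k=1+1/t_k$, its eigenvalues are
$$
r_1=\frac b{1+hb}\quad(\text{with eigenvector }u),\qquad r_k=\frac{t_k}{s+ht_k}\quad(k\ge2).
$$
As $t_k\le b$ and $hb\to0$, we have $r_1\sim b$ and $r_k\sim t_k$ uniformly in $k$. For large $n$, therefore, $R$ is well defined and positive definite, and $\|R\|\le a:=2b$.

With this choice, $M-uu^*/b=s\Gamma^{-1}-W/c$. On the event $M>0$, the criterion in (3) gives
$$
\lambda_{\max}(S)<cs\iff M-\frac{uu^*}b>0\iff u^*M^{-1}u<b. \tag{7}
$$
We evaluate the two ends of (7). Since $sr_k=t_k-ht_kr_k$ for $k\ge2$,
$$
cs=s+\beta+\frac{sr_1}n-\frac hn\sum_{k\ge2}t_kr_k=1+\beta+\frac{x+o(1)}{\sqrt n}.
$$
Next, $r_1-b=-hbr_1$, and $\mathbb EY_n^2\le K$ by (1). So the lemma gives
$$
u^*M^{-1}u-b=-hbr_1+\frac{r_1^2Y_n}{\sqrt n}+o_P\Big(\frac{b^2}{\sqrt n}\Big)=\frac{b^2}{\sqrt n}\big(Y_n-x+o_P(1)\big).
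$$
Thus (7) says that, for each fixed $x$ and with probability tending to one,
$$
F_n<x+o(1)\iff Y_n<x+o_P(1). \tag{8}
$$

A standard argument (cf. [G]) finishes the proof. Fix $\eta,L>0$. If $|Y_n|\le L$ and $|F_n-Y_n|>3\eta$, then some interval $[x-\eta,x+\eta]$ with $x\in\eta\mathbb Z$ and $|x|\le L+2\eta$ lies strictly between $F_n$ and $Y_n$. By (8), this has vanishing probability for each of these finitely many $x$. Hence
$$
\limsup_n\mathbb P(|F_n-Y_n|>3\eta)\le K/L^2 .
$$
Let $L\to\infty$. ∎

This completes the proof of Theorems A and B.

**Remark.** The hypothesis $\sum t_k^2=o(n)$ cannot be relaxed to $\sum t_k^2\le\alpha n$ for any $\alpha>0$. Take complex Gaussian entries and $\Gamma=\operatorname{diag}(\ell,1,\dots,1)$ with $\ell>1+\sqrt r$ fixed. Then $n^{-1}\sum t_k^2\to r/(\ell-1)^2$. By [BBP], the limit law of $F_n$ has variance $1-r/(\ell-1)^2$, whereas that of $Y_n$ has variance $1$.

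## 4. By-products

### 4.1 The first-order limit

**Proposition C** ([MNT, Proposition 2.1]). *Under assumptions 1 and 2 of Theorem A, $\lambda_{\max}(S)/\lambda_1\to1$ in probability. The convergence is almost sure if the entries are standard Gaussian, or if the matrices $\mathbf Z=(z_1,\dots,z_n)$ are the corners of one infinite i.i.d. array.*

**Proof.** Take $\lambda_1=1$ and fix $s>1$. Apply the lemma, on the range of $\Gamma$, to
$$
R=(s\Gamma^{-1}-I)^{-1}\le\Gamma/(s-1).
$$
By (2), $\|R\|^2=o(n)$ and $c\to1$. The conclusion $M>0$ says that $\lambda_{\max}(S)<cs$. Conversely, $\lambda_{\max}(S)\ge u^*Su=1+Y_n/\sqrt n$. Since $s>1$ is arbitrary, this proves convergence in probability.

For almost sure convergence only, we use two classical facts.

- Let $f$ be a convex $n^{-1/2}$-Lipschitz function of independent variables that are either standard Gaussian or uniformly bounded. Then $\mathbb P(|f-\operatorname{median}f|>t)\le Ce^{-nt^2/C}$ (Gaussian and Talagrand concentration, see [Tao, §2.1]).
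- For the corners of an infinite real i.i.d. array with mean $0$, variance $v^2$ and finite fourth moment, $n^{-1/2}\|\mathbf Z\|_{\rm op}\to v(1+\sqrt r)$ almost surely [YBK].

Apply the first fact to $f(\mathbf Z)=n^{-1/2}\|\Gamma^{1/2}\mathbf Z\|_{\rm op}=\lambda_{\max}(S)^{1/2}$. Its median tends to $1$, so the Borel–Cantelli lemma settles the Gaussian case and the bounded case.

For an infinite array, write $\mathbf Z=\mathbf Z'+\mathbf Z''$, where $\mathbf Z'$ is obtained by truncating the entries at level $L$ and centring them. Let $v',v''$ be the standard deviations of the entries of the two parts. By the bounded case, $f(\mathbf Z')\to v'$ almost surely. The second fact, applied to real and imaginary parts, gives
$$
\limsup|f(\mathbf Z)-f(\mathbf Z')|\le2v''(1+\sqrt r)\quad\text{almost surely}.
$$
As $L\to\infty$ through the integers, $v'\to1$ and $v''\to0$. ∎

### 4.2 Long memory

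Section 3.3 of [MNT] asks whether the limit law is universal when $\Gamma$ is a long-memory Toeplitz matrix. It also asks whether the Gaussian limit persists for the autocovariance $1/(1+|h|)$, for which assumption 3 fails. Theorem B answers both questions.

**Corollary D.** *Suppose assumption 1 of Theorem A holds. Let $\Gamma=(\gamma(i-j))_{i,j\le N}$, where $\gamma$ is a real autocovariance function such that either*

*(a) $\gamma$ is eventually positive and regularly varying with index $\rho\in(-1,0)$, or*

*(b) $\gamma(h)=1/(1+|h|)$, in which case we put $\rho=-1$.*

*Then $F_n\Rightarrow\mathcal N(0,\,1+|\mathbb EZ^2|^2)$.*

Case (a) was proved for Gaussian entries in [MNT, Corollary 2.4], using the Toeplitz eigenvalue asymptotics of [MNT, Theorem 2.3]. We neither use nor reprove those asymptotics. Tian [T] obtained case (a) for $\rho>-1/2$ with four moments, and for $\rho>-3/4$ with eight.

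**Proof.** Put $g=N\gamma(N)$. Suppose first that $\gamma>0$ everywhere. By Perron–Frobenius, we can take $u$ with positive coordinates. For fixed $\eta\in(0,1)$ and $p=1,2$, regular variation gives [BGT, §1.5]
$$
\sum_{\eta N<h<N}\gamma(h)^p\sim N\gamma(N)^p\!\int_\eta^1y^{p\rho}\,dy,\qquad
\sum_{0<h<N}h\gamma(h)\sim\frac{Ng}{\rho+2},\qquad
\min_{|h|\le N}\gamma(h)\sim\gamma(N).
$$
The eigenvalue equation at the largest coordinate of $u$, together with Cauchy–Schwarz, gives
$$
\Big(\lambda_1-\sum_{|h|\le\eta N}\gamma(h)\Big)\|u\|_\infty\le\Big(\sum_{\eta N<|h|<N}\gamma(h)^2\Big)^{1/2}=O(g/\sqrt N).
$$
Testing $\Gamma$ on a constant vector gives $\lambda_1\ge\sum_{|h|<N}(1-|h|/N)\gamma(h)$. So the bracket on the left is at least
$$
2g\Big(\int_\eta^1y^\rho\,dy-\frac1{\rho+2}+o(1)\Big).
$$
For small fixed $\eta$ this is at least a positive constant times $g$. Hence $\|u\|_\infty^2\le C/N$.

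It follows that, for some constant $c_0>0$ and large $N$, the matrix $\Gamma-c_0g\,uu^*$ has nonnegative entries. It has the positive eigenvector $u$, so its spectral radius is $\lambda_1-c_0g$. Since $\lambda_2$ is also one of its eigenvalues, we have shown that
$$
\lambda_1-\lambda_2\ge c_0g,\qquad\|u\|_\infty\to0. \tag{9}
$$
This argument did not use positive semidefiniteness.

In case (a), $g\to\infty$. Changing finitely many values of $\gamma$ to make it positive changes $\Gamma$ by $O(1)=o(g)$ in operator norm. By the Weyl and Davis–Kahan inequalities, this moves the eigenvalues by $o(g)$ and $u$ by $o(1)$. So (9) holds in general, with a smaller $c_0$. Karamata's theorem gives $\lambda_1\le\sum_{|h|<N}|\gamma(h)|=O(g)$, and therefore
$$
\sum t_k^2\le C\lambda_1\operatorname{tr}\Gamma/g^2=O(N/g)=o(n).
$$

In case (b), $g\to1$, and the constant test vector shows that $\lambda_1\to\infty$. By (9),
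$$
t_k=\frac{\lambda_k}{\lambda_1}(1+t_k)\le\frac{C(\lambda_k+\lambda_k^2)}{\lambda_1}.
$$
Moreover $\operatorname{tr}\Gamma^2\le N\|\gamma\|_{\ell^2}^2$, and Young's inequality gives $\operatorname{tr}\Gamma^4\le N\|\gamma*\gamma\|_{\ell^2}^2\le N\|\gamma\|_{\ell^{4/3}}^4$. Hence $\sum t_k^2=O(N/\lambda_1^2)=o(n)$.

Theorem B thus applies in both cases, and it remains to find the limit of $Y_n$. Since $u$ is real and $\|u\|_\infty\to0$, the variable $u^*z$ converges in law to a centred Gaussian $\zeta$ with $\mathbb E|\zeta|^2=1$ and $\mathbb E\zeta^2=\mathbb EZ^2$. Also
$$
\mathbb E|u^*z|^4=2+|\mathbb EZ^2|^2+O\Big(\sum_iu_i^4\Big)\longrightarrow\mathbb E|\zeta|^4 .
$$
So the variables $|u^*z|^4$ are uniformly integrable, and Lindeberg's theorem gives $Y_n\Rightarrow\mathcal N(0,1+|\mathbb EZ^2|^2)$. ∎
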